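\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Des}{\operatorname{Des}}

\begin{document}

\title{The smallest Garside shadow of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Hohlweg, Nadeau, and Williams that, in every
finitely generated Coxeter group, the smallest Garside shadow defines the
minimal automaton for the language of reduced words. We also confirm the
conjectures of Parkinson and Yau that the gates of the cone types are closed
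under joins and coincide with the ultra-low elements. The proof rests on a
normal form for pairs of group elements with a single common inversion,
modelled on the parametrization of homogeneous right coideal subalgebras by
Heckenberger and Kolb, and on an analysis of the two-dimensional faces of
inversion cones.
\end{abstract}

\maketitle

\section{Introduction}

An infinite Coxeter group has no longest element, but finite substitutes for
it exist. Brink and Howlett showed that the reduced words of a Coxeter system
$(W,S)$ of finite rank are recognized by a finite automaton \cite{BH93}.
Dehornoy, Dyer, and Hohlweg showed that $W$ contains a finite \emph{Garside
shadow}, that is, a finite set which contains $S$ and is closed under suffixes
and under joins in the weak order \cite{DDH15}, \cite{DH16}. Each of these
objects has a smallest version. The states of the minimal automaton are the
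cone types of $W$, and the smallest Garside shadow $\widetilde S$ lifts to the
smallest Garside family of the Artin--Tits monoid.

Hohlweg, Nadeau, and Williams attached to every finite Garside shadow $B$ an
automaton $\cA_B$ with set of states $B$ which recognizes the reduced words.
They conjectured that $\cA_{\widetilde S}$ is minimal
\cite[Conjecture 1]{HNW16}. We prove this for all Coxeter systems of finite
rank. For $w\in W$ let
\[
  T(w)=\{v\in W\,|\,\ell(w^{-1}v)=\ell(w)+\ell(v)\}
\]
be the cone type of $w^{-1}$, and call $w$ a \emph{gate} if $T(y)\neq T(w)$ for
every proper prefix $y$ of $w$. Theorem \ref{thm:main} and Corollary
\ref{cor:triples} give the following answer.

\medskip

\textit{The smallest Garside shadow of $(W,S)$ is the set of gates. The map
$w\mapsto T(w)$ is a bijection from this set onto the set of cone types, and
the automaton $\cA_{\widetilde S}$ is minimal. If $J$ is the right descent set
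of $w$ and $w=uw_J$, then $w$ belongs to $\widetilde S$ if and only if, for
every $s\in J$, the elements $u^{-1}$ and $s$ have a common upper bound in the
weak order.}

\medskip

Here $w_J$ is the longest element of the parabolic subgroup generated by $J$.
In particular, the smallest Garside family of an Artin--Tits monoid has as many
elements as the Coxeter group has cone types.

The closest earlier work is that of Parkinson and Yau \cite{PY22}. They proved
that every cone type belongs to exactly one gate, that gates are closed under
suffixes, and that they lie in every Garside shadow. This reduced the problem to
their conjecture that a join of gates is a gate. They also conjectured that
every gate is \emph{ultra-low}, a stronger condition recalled in Section
\ref{sec:cone}, and that the weak order on gates corresponds to reverse
inclusion of cone types. These three statements are Propositions
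\ref{prop:join}, \ref{prop:ultra}, and \ref{prop:order} below. The minimality of
$\cA_{\widetilde S}$ was known when the Brink--Howlett automaton is already
minimal, which is the case for finite groups, right-angled groups, groups with
complete Coxeter graph, and type $\widetilde A_n$, and it had been checked in
small rank \cite{HNW16}, \cite{PY19}, \cite{PY22}. We are not aware of an earlier
proof in general.

Our starting point comes from quantum groups. Heckenberger and Kolb
\cite{HK12} describe the homogeneous right coideal subalgebras of a quantized
enveloping algebra by certain pairs of Weyl group elements. They move simple
reflections from one member of a pair to the other until a common descent stops
the process. This brings the pair into the form $(uw_J,uw_Jx)$, where $u^{-1}$ is
a prefix of $x$ and the simple roots in $J$ are images of simple roots under $x$.
Gates are also governed by pairs, namely by pairs with exactly one common
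inversion. The same procedure applies to these in any Coxeter group and leads to
the triples $(x,u,J)$ of \cite{HK12} with $|J|=1$, see Proposition
\ref{prop:normal}. The normal form confines the inversions of the second member
to a cone determined by the first. This control allows us to pass from one
extreme ray of the inversion cone of a gate to a neighbouring one, by deleting a
single letter.

The passage between rays refines a theorem of Dyer, Fishel, Hohlweg, and Mark,
who connect each extreme inversion to a descent by a chain of dihedral subgroups
\cite{DFHM24}. We need the chain to run through faces of the cone, and we prove
this directly. Apart from textbook material and standard facts on dihedral
reflection subgroups, the only result used without proof is Dyer's description
of joins \cite{Dye19}. Our criterion does not give a closed formula for
$|\widetilde S|$, and it would be interesting to find one for the affine Weyl
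groups.

\section{Preliminaries}

\subsection{Root systems and the weak order}
Our general reference is \cite{BB05}. Let $(W,S)$ be a Coxeter system with $S$
finite, with length function $\ell$ and identity element $e$. Let $V$ be the
standard geometric representation, with basis $\Pi=\{\al_s\,|\,s\in S\}$,
invariant form $(\cdot,\cdot)$, root system $\Phi$, and positive roots $\Phi^+$.
The reflection in a root $\beta$ is denoted by $s_\beta$. For $X\subseteq V$ we
write $\cone(X)$ for the set of nonnegative linear combinations of $X$.

The \emph{inversion set} of $w\in W$ is
$N(w)=\{\beta\in\Phi^+\,|\,w^{-1}\beta\notin\Phi^+\}$. A reduced expression
$w=s_1\cdots s_n$ lists $N(w)$ as the \emph{inversion sequence}
$(s_1\cdots s_{i-1}\al_{s_i})_{1\le i\le n}$. One has $uN(u^{-1})=-N(u)$.
Moreover, $\ell(uv)=\ell(u)+\ell(v)$ holds if and only if
$N(u^{-1})\cap N(v)=\emptyset$, and then
\begin{equation}\label{eq:Nuv}
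  N(uv)=N(u)\sqcup uN(v).
\end{equation}
In this case $u$ is a \emph{prefix} and $v$ is a \emph{suffix} of $uv$. For
$s\in S$ it follows that
\begin{equation}\label{eq:Nsw}
  N(sw)=\begin{cases}
    s\big(N(w)\setminus\{\al_s\}\big)&\text{if }\al_s\in N(w),\\
    \{\al_s\}\sqcup sN(w)&\text{if }\al_s\notin N(w).
  \end{cases}
\end{equation}
The next lemma is the combinatorial counterpart of \cite[Lemma 3.3]{HK12}.

\begin{lem}\label{lem:move}
Let $v,w\in W$ and $s\in S$ with $\al_s\notin N(v)\cup N(w)$. Then
\[ N(sv)\cap N(w)=s\big(N(v)\cap N(sw)\big). \]
\end{lem}
\begin{proof}
By \eqref{eq:Nsw} both sides are equal to $sN(v)\cap N(w)$.
\end{proof}

Define $\rho\in V^*$ by $\rho(\al_s)=1$ for all $s\in S$. The functional $w\rho$
is negative on $N(w)$ and positive on $\Phi^+\setminus N(w)$. Hence each of these
two sets contains every root which lies in its cone.

We write $u\le w$ if $u$ is a prefix of $w$, or equivalently if
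$N(u)\subseteq N(w)$. In this \emph{weak order}, two elements $w,w'$ have a join
$w\vee w'$ if and only if they have a common upper bound. We use the following
consequence of \cite[Theorem 1.5]{Dye19}.

\begin{thm}\label{thm:dyer}
If $w\vee w'$ exists, then $N(w\vee w')\subseteq\cone\big(N(w)\cup N(w')\big)$.
\end{thm}

An \emph{edge} is a pair $(u,s)\in W\times S$ with $u<us$. Its \emph{label} is the
root $u\al_s$, which is the only element of $N(us)\setminus N(u)$. The edge lies
\emph{below} $w$ if $us\le w$. Every root in $N(w)$ labels some edge below $w$.
The labels of the edges with $us=w$ form the set $\Des(w)$ of \emph{descent
roots}.

Let $\Ex(w)$ be the set of roots in $N(w)$ which span extreme rays of the pointed
polyhedral cone $\cone(N(w))$. Thus $\cone(N(w))=\cone(\Ex(w))$. A simple root in
$N(w)$ belongs to $\Ex(w)$. So does any root of $N(w)$ which is separated strictly
from the others by a linear functional. Applying this to $u\rho$ for $us=w$, one
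obtains $\Des(w)\subseteq\Ex(w)$. The following lemma is contained in
\cite[Theorem 1.8]{Dye19}.

\begin{lem}\label{lem:largest}
Let $\beta\in\Ex(w)$. Among the elements $y\le w$ with $\beta\notin N(y)$ there is
a largest one. For this $y$ there exists $s\in S$ such that $(y,s)$ is an edge
below $w$ with label $\beta$.
\end{lem}
\begin{proof}
Let $y,y'\le w$. If $\beta\in N(y\vee y')$, then Theorem \ref{thm:dyer} and the
extremality of $\beta$ imply that $\beta\in N(y)\cup N(y')$. Hence the finite set
in question is closed under joins and has a largest element $y$. As $y\neq w$,
there is an edge $(y,s)$ below $w$. Its label is $\beta$ by maximality of $y$.
\end{proof}

\subsection{Lines}\label{sec:lines}
A \emph{line} is a set $L=\Phi^+\cap P$, where $P\subseteq V$ is a plane spanned by
two roots. It is the set of positive roots of a dihedral reflection subgroup
\cite{Dye90}, \cite{Dye91}. The two simple roots $\mu,\mu'$ of this subgroup will
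be called the \emph{ends} of $L$. They span the extreme rays of $\cone(L)$, and in
the order of the rays the elements of $L$ are
\[
  \mu,\ s_\mu\mu',\ \dots,\ s_{\mu'}\mu,\ \mu'.
\]
For any $w\in W$ the set $N(w)\cap L$ is cut out by the functional $w\rho$. It is
therefore an initial or a final segment of this list. In particular, if
$N(w)\cap L$ consists of one root, then this root is an end of $L$.

\subsection{Cone types and Garside shadows}\label{sec:cone}
In terms of inversion sets one has
\[
  T(w)=\{v\in W\,|\,N(w)\cap N(v)=\emptyset\}.
\]
Hence $y\le w$ implies $T(w)\subseteq T(y)$. Let $\Gamma$ denote the set of gates.
Following \cite{PY22} we put
\[
  \partial(w)=\{\beta\in N(w)\,|\,N(w)\cap N(v)=\{\beta\}\text{ for some }v\in W\}.
\]
For such $\beta$ and $v$, the functional $v\rho$ separates $\beta$ from the rest of
$N(w)$. Hence $\partial(w)\subseteq\Ex(w)$. The element $w$ is called
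\emph{ultra-low} if $\partial(w)=\Ex(w)$.

A \emph{Garside shadow} is a subset $B\subseteq W$ which contains $S$ and is closed
under suffixes and under all joins that exist. The intersection $\widetilde S$ of
all Garside shadows is again one. For a Garside shadow $B$ and $w\in W$, let
$\pi_B(w)$ be the largest element of $B$ which is a prefix of $w$. The automaton
$\cA_B$ of \cite{HNW16} has the set of states $B$ and the initial state $e$, and all
its states are accepting. It has a transition with letter $s$ from $b$ to
$\pi_B(sb)$ whenever $\al_s\notin N(b)$.

The next lemma collects results of \cite{HNW16} and \cite{PY22}. The proofs are
short, and we include them.

\begin{lem}\label{lem:known}
\begin{enumerate}
\item An element $w$ is a gate if and only if $\Des(w)\subseteq\partial(w)$.
\item The set $\Gamma$ contains $S$ and is closed under suffixes.
\item If $B$ is a Garside shadow, then $T(\pi_B(w))=T(w)$ for all $w\in W$. In
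particular, $\Gamma\subseteq B$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $T$ reverses the order, $w$ is a gate if and only if $T(u)\neq T(w)$ for
every edge $(u,s)$ with $us=w$. The set $T(u)\setminus T(w)$ consists of all $v$
with $N(w)\cap N(v)=\{u\al_s\}$.

(2) The first claim is clear. Let $sw\in\Gamma$, where $s\in S$ and
$\al_s\notin N(w)$, and let $\beta\in\Des(w)$. Then $s\beta\in\Des(sw)$, and so
$N(sw)\cap N(v)=\{s\beta\}$ for some $v$. As $s\beta\neq\al_s$, we have
$\al_s\notin N(v)$. Lemma \ref{lem:move} gives $N(w)\cap N(sv)=\{\beta\}$. Hence
$w\in\Gamma$ by (1).

(3) We show by induction on $\ell(v)$, for all $w$ at once, that
$v\in T(\pi_B(w))$ implies $v\in T(w)$. Put $b=\pi_B(w)$ and write $v=sv'$ with
$s\in S$ and $\ell(v')<\ell(v)$. Then $\al_s\notin N(b)$, and since $s\in B$ also
$\al_s\notin N(w)$. The element $b'=\pi_B(sw)$ satisfies $s\le b'\le sw$. Its
suffix $sb'$ lies in $B$ and is a prefix of $w$. Hence $sb'\le b$, that is,
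$b'\le sb$. Lemma \ref{lem:move} yields $v'\in T(sb)\subseteq T(b')$. By induction
$v'\in T(sw)$, and a second application of Lemma \ref{lem:move} gives $v\in T(w)$.
Finally, if $w$ is a gate, then $T(\pi_B(w))=T(w)$ forces $w=\pi_B(w)\in B$.
\end{proof}

\section{Pairs with one common inversion}

\subsection{A normal form}
By Lemma \ref{lem:known}, it remains to show that $\Gamma$ is closed under joins.
We first treat a single edge, by moving all of its lower vertex to the other
member of the pair. Condition (c) below says that $(x,u,\{\al_s\})$ is a triple in
the sense of \cite[Theorem 3.8]{HK12}.

\begin{prop}\label{prop:normal}
Let $(u,s)$ be an edge with label $\beta$. The following are equivalent.
\begin{enumerate}
\item[(a)] There exists $v\in W$ with $N(us)\cap N(v)=\{\beta\}$.
\item[(b)] The join $u^{-1}\vee s$ exists.
\item[(c)] There exists $x\in W$ with $u^{-1}\le x$ and $\al_s\in x\Pi$.
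\end{enumerate}
If these conditions hold, then $v$ and $x$ can be chosen such that $v=usx$ and
\begin{equation}\label{eq:conev}
  N(v)\subseteq\cone\big(\{\beta\}\cup-N(u)\big).
\end{equation}
\end{prop}
\begin{proof}
Assume (a). Then $N(u)\cap N(v)=\emptyset$, so that
$N(u^{-1}v)=N(u^{-1})\sqcup u^{-1}N(v)$ by \eqref{eq:Nuv}. This set contains
$u^{-1}\beta=\al_s$. Thus $u^{-1}v$ is an upper bound of $u^{-1}$ and $s$, and (b)
holds. If (c) holds and $\al_s=x\al_t$ with $t\in S$, then $xt$ is such an upper
bound, and again (b) holds.

Now assume (b) and let $p=u^{-1}\vee s$. Note that $\al_s\notin N(u^{-1})$ because
$u<us$. Apply Lemma \ref{lem:largest} to $\al_s\in\Ex(p)$. It gives an edge $(x,t)$
below $p$ with $u^{-1}\le x$ and $x\al_t=\al_s$. This proves (c). Moreover, $xt$ is
an upper bound of $u^{-1}$ and $s$, and therefore $p=xt=sx$.

Put $v=up=usx$. Since $u^{-1}\le p$, we have $N(u)\cap N(v)=\emptyset$ and
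$N(p)=N(u^{-1})\sqcup u^{-1}N(v)$. Hence $\beta\in N(v)$, which proves (a). By
Theorem \ref{thm:dyer}, the set $N(v)\subseteq uN(p)$ lies in the cone generated by
$uN(u^{-1})=-N(u)$ and $u\al_s=\beta$.
\end{proof}

For an extreme root the choice of the edge is irrelevant.

\begin{cor}\label{cor:edge}
Let $\beta\in\Ex(w)$, and let $(u,s)$ be any edge below $w$ with label $\beta$. Then
$\beta\in\partial(w)$ if and only if $u^{-1}\vee s$ exists. In this case there
exists $v\in W$ such that
\begin{equation}\label{eq:coneEx}
  \beta\in N(v)\subseteq\R_{>0}\beta-\cone\big(\Ex(w)\setminus\{\beta\}\big).
\end{equation}
\end{cor}
\begin{proof}
If $N(w)\cap N(v)=\{\beta\}$, then also $N(us)\cap N(v)=\{\beta\}$, and the join
exists by Proposition \ref{prop:normal}. Conversely, assume that the join exists,
and choose $v$ as in Proposition \ref{prop:normal}(a) and \eqref{eq:conev}. Since
$N(u)\subseteq\cone(\Ex(w))$, every $\gamma\in N(v)$ has the form
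$\gamma=c\beta-\xi$ with $c\in\R$ and $\xi\in\cone(\Ex(w)\setminus\{\beta\})$. As
$\rho(\gamma)>0$, we have $c>0$. This proves \eqref{eq:coneEx}. If in addition
$\gamma\in N(w)$, then $\gamma+\xi=c\beta$ and the extremality of $\beta$ imply that
$\gamma=\beta$. Hence $N(w)\cap N(v)=\{\beta\}$.
\end{proof}

\subsection{Faces of inversion cones}
We need three lemmas about functionals whose kernel meets $\Phi^+$ in a line. The
first one produces a new element by deleting a letter.

\begin{lem}\label{lem:delete}
Let $\phi\in V^*$ be such that $L=\Phi^+\cap\ker\phi$ is a line. Let $v\in W$, and
assume that $\phi\ge0$ on $N(v)$ and that $|N(v)\cap L|\ge2$. Then for each end
$\beta$ of $L$ there exists $v_0\in W$ such that $\phi\ge0$ on $N(v_0)$ and
$N(v_0)\cap L=\{\beta\}$.
\end{lem}
\begin{proof}
Fix a reduced expression of $v$. Let $\mu$ be the first root of $L$ in its inversion
sequence, and split the expression at the corresponding letter as $v=zrv'$, where
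$r\in S$ and $z\al_r=\mu$. Then $N(zr)\cap L=\{\mu\}$. Thus $\mu$ is an end of $L$,
and $v_0=zr$ proves the claim for this end. Let $\mu'$ be the other end. By Section
\ref{sec:lines}, the second root of $L$ in the inversion sequence is $s_\mu\mu'$.

The reflection $s_\mu=zrz^{-1}$ fixes $\phi$, because $\phi(\mu)=0$. As
$zrN(v')\subseteq N(v)$, it follows that $\phi\ge0$ on $zN(v')=s_\mu(zrN(v'))$. On
the other hand $\phi>0$ on $N(z)$, and so $\phi<0$ on $zN(z^{-1})=-N(z)$. Hence
$N(z^{-1})\cap N(v')=\emptyset$, which means that the expression $zv'$ is reduced.
Its inversion sequence arises from that of $v$ by omitting $\mu$ and applying
$s_\mu$ to all later terms. Therefore $\phi\ge0$ on $N(zv')$, and the first root of
$L$ in the new sequence is $\mu'$. The prefix of $zv'$ which ends at this root proves
the claim for $\mu'$.
\end{proof}

The second lemma is proved by moving reflections one at a time. The recursion is
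similar to the one which describes the shards of a reflection arrangement, compare
\cite{Rea11}.

\begin{lem}\label{lem:face}
Let $\phi\in V^*$ be such that $L=\Phi^+\cap\ker\phi$ is a line. Let $w\in W$, assume
that $\phi\le0$ on $N(w)$, and let $\delta\in N(w)$ be an end of $L$. Then there exists
$y\le w$ with $N(y)\cap L=\{\delta\}$.
\end{lem}
\begin{proof}
We argue by induction on the depth of $\delta$. If $\delta=\al_s$ is simple, take
$y=s$. Otherwise there exists $r\in S$ with $(\delta,\al_r)>0$, and $r\delta$ is a
positive root of smaller depth \cite[Section 4.6]{BB05}. We have
$\delta=r\delta+c\al_r$ with $c>0$. Since $\delta$ is an end of $L$, this shows that
$\al_r\notin L$. Hence $rL=\Phi^+\cap\ker(r\phi)$ is a line with end $r\delta$, and
$r\delta\in N(rw)$ by \eqref{eq:Nsw}.

Assume first that $\al_r\in N(w)$. Then $r\phi\le0$ on $N(rw)$. By induction there
exists $y'\le rw$ with $N(y')\cap rL=\{r\delta\}$. By \eqref{eq:Nsw}, the element
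$y=ry'$ has the required properties.

Assume now that $\al_r\notin N(w)$. Then $\delta\in N(w)$ forces $r\delta\in N(w)$.
Thus $c\,\phi(\al_r)=-\phi(r\delta)\ge0$, and so $\phi(\al_r)>0$. It follows that
$(r\phi)(\al_r)<0$ and that $r\phi\le0$ on $N(rw)=\{\al_r\}\sqcup rN(w)$. By induction
there exists $y'\le rw$ with $N(y')\cap rL=\{r\delta\}$. Since also $r\le rw$, the join
$y''=y'\vee r$ exists and $y''\le rw$. On $N(y')\cup\{\al_r\}$ the functional $r\phi$
is nonpositive, and it vanishes only at $r\delta$. Theorem \ref{thm:dyer} therefore
gives $N(y'')\cap rL=\{r\delta\}$. By \eqref{eq:Nsw}, the element $y=ry''$ satisfies
$y\le w$ and $N(y)\cap L=\{\delta\}$.
\end{proof}

The third lemma is the refinement of \cite{DFHM24} mentioned in the introduction.

\begin{lem}\label{lem:ridge}
Let $w\in W$ and $\beta\in\Ex(w)\setminus\Des(w)$. Then there exists $\phi\in V^*$
with the following properties.
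\begin{enumerate}
\item One has $\phi\le0$ on $N(w)$, and $L=\Phi^+\cap\ker\phi$ is a line.
\item One end of $L$ is $\beta$, and the other end does not belong to $N(w)$.
\item The line $L$ contains a root $\gamma\in\Ex(w)$ different from $\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(y,s)$ be the edge given by Lemma \ref{lem:largest}. As $\beta\notin\Des(w)$, the
set $D=N(w)\setminus N(ys)$ is nonempty. Define $\omega\in V^*$ by $\omega(\al_s)=0$
and $\omega(\al_t)=1$ for $t\neq s$, and put $\theta=y\omega$. Then $\theta(\beta)=0$,
and $\theta$ is negative on $N(y)$ and positive on $D$.

Since $\beta$ spans an extreme ray, the functionals $\psi$ which vanish at $\beta$ and
are negative on $N(w)\setminus\{\beta\}$ form a nonempty open subset of $\beta^\perp$.
For $\eta\in D$ and $\nu\in\Phi\setminus(\R\beta+\R\eta)$, the vector
$\theta(\eta)\nu-\theta(\nu)\eta$ does not lie in $\R\beta$. There are only countably
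many such vectors, so we can choose $\psi$ in the open set such that it vanishes at
none of them.

Consider $\phi_\tau=(1-\tau)\theta+\tau\psi$ for $0\le\tau\le1$. Each $\phi_\tau$
vanishes at $\beta$ and is negative on $N(y)$. For each $\eta\in D$, the value
$\phi_\tau(\eta)$ passes from positive to negative at some $\tau_\eta\in(0,1)$. Choose
$\eta$ with $\tau_\eta$ maximal and put $\phi=\phi_{\tau_\eta}$. Then $\phi\le0$ on
$N(w)$, and $\phi$ is a positive multiple of $\theta(\eta)\psi-\psi(\eta)\theta$. By the
choice of $\psi$, the roots in $\ker\phi$ are exactly those in $\R\beta+\R\eta$. This
proves (1).

We have $N(y)\cap L=\emptyset$ and $N(ys)\cap L=\{\beta\}$, so $\beta$ is an end of $L$.
Suppose that the other end $\delta$ lies in $N(w)$. By Lemma \ref{lem:face} there exists
$y_1\le w$ with $N(y_1)\cap L=\{\delta\}$. As $\beta\notin N(y_1)$, the maximality of
$y$ gives $y_1\le y$. Then $\delta\in N(y)\cap L$, a contradiction. This proves (2).

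Finally, $\cone(N(w)\cap L)$ is a face of $\cone(N(w))$. It is two-dimensional because it
contains $\beta$ and $\eta$. One of its extreme rays is spanned by $\beta$, and the other
one is spanned by a root $\gamma$ as in (3).
\end{proof}

\subsection{Classification}
We can now pass from the descent roots of a gate to all its extreme roots.

\begin{prop}\label{prop:ultra}
An element of $W$ is a gate if and only if it is ultra-low.
\end{prop}
\begin{proof}
Ultra-low elements are gates by Lemma \ref{lem:known}(1). Conversely, let $w$ be a gate,
and suppose that $\Ex(w)\setminus\partial(w)$ is nonempty. Fix an inversion sequence of
$w$, and let $\beta$ be the last root of $\Ex(w)\setminus\partial(w)$ in this sequence.
By Lemma \ref{lem:known}(1) we have $\beta\notin\Des(w)$. Choose $\phi$, $L$, and $\gamma$
as in Lemma \ref{lem:ridge}.

By Lemma \ref{lem:ridge}(2), the inversion set of any prefix of $w$ meets $L$ in a segment
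which is empty or begins at $\beta$. Hence $\gamma$ comes after $\beta$ in the inversion
sequence, and so $\gamma\in\partial(w)$. Corollary \ref{cor:edge} provides $v\in W$ with
\[
  \gamma\in N(v)\subseteq\R_{>0}\gamma-\cone(N(w)).
\]
As $\phi(\gamma)=0$ and $\phi\le0$ on $N(w)$, we obtain $\phi\ge0$ on $N(v)$. Moreover,
$\gamma$ is not an end of $L$, and therefore $|N(v)\cap L|\ge2$. By Lemma
\ref{lem:delete} there exists $v_0\in W$ such that $\phi\ge0$ on $N(v_0)$ and
$N(v_0)\cap L=\{\beta\}$. The functional $\phi$ vanishes on $N(w)\cap N(v_0)$, so this
intersection is $\{\beta\}$. Thus $\beta\in\partial(w)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:join}
If two gates have a join, then this join is a gate.
\end{prop}
\begin{proof}
Let $w=w_1\vee w_2$ with $w_1,w_2\in\Gamma$, and let $\beta\in\Ex(w)$. By Theorem
\ref{thm:dyer} and extremality, $\beta\in N(w_i)$ for some $i$. Then
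$\beta\in\Ex(w_i)$, and hence $\beta\in\partial(w_i)$ by Proposition \ref{prop:ultra}.
Choose an edge $(u,s)$ below $w_i$ with label $\beta$. Corollary \ref{cor:edge} for $w_i$
shows that $u^{-1}\vee s$ exists. The edge also lies below $w$, so Corollary
\ref{cor:edge} for $w$ shows that $\beta\in\partial(w)$. Thus $w$ is ultra-low.
\end{proof}

\begin{prop}\label{prop:order}
Let $g\in\Gamma$ and $w\in W$. Then $T(w)\subseteq T(g)$ if and only if $g\le w$.
\end{prop}
\begin{proof}
Only the direct implication needs proof. Fix $w$, and suppose that $g$ is a minimal gate
with $T(w)\subseteq T(g)$ and $g\not\le w$. The set $\Ex(g)\setminus N(w)$ is nonempty,
since otherwise $N(g)\subseteq N(w)$. Let $\beta$ be any of its elements, and let $j\le g$
be minimal with $\beta\in N(j)$. Then $\Des(j)=\{\beta\}$. By Proposition
\ref{prop:ultra} we have $\beta\in\partial(g)$, and hence $\beta\in\partial(j)$. So $j$ is
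a gate with $T(w)\subseteq T(j)$ and $j\not\le w$. The minimality of $g$ gives $j=g$, and
therefore $\Des(g)=\{\beta\}$.

It follows that $\beta$ is the only element of $\Ex(g)\setminus N(w)$. Thus $w\rho$ is
positive at $\beta$ and negative on $\Ex(g)\setminus\{\beta\}$. Choose $v$ as in
\eqref{eq:coneEx}, with $g$ in place of $w$. Then $w\rho$ is positive on $N(v)$, that is,
$v\in T(w)$. But $\beta\in N(v)\cap N(g)$, so $v\notin T(g)$. This is a contradiction.
\end{proof}

Together, these propositions give the main result.

\begin{thm}\label{thm:main}
Let $(W,S)$ be a Coxeter system of finite rank.
\begin{enumerate}
\item The smallest Garside shadow $\widetilde S$ is equal to the set $\Gamma$ of gates and
to the set of ultra-low elements.
\item The map $g\mapsto T(g)$ is an isomorphism from $(\widetilde S,\le)$ onto the set of
cone types, ordered by reverse inclusion.
\item The automaton $\cA_{\widetilde S}$ is the minimal deterministic automaton recognizing
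the reduced words of $(W,S)$.
\end{enumerate}
\end{thm}
\begin{proof}
A bounded subset of $W$ is finite, so $\Gamma$ is a Garside shadow by Lemma
\ref{lem:known}(2) and Proposition \ref{prop:join}. By Lemma \ref{lem:known}(3) it is
contained in every Garside shadow. With Proposition \ref{prop:ultra} this proves (1). The
map in (2) is surjective by Lemma \ref{lem:known}(3), and it is an order embedding by
Proposition \ref{prop:order}.

For (3), write $\pi=\pi_\Gamma$. We claim that the words accepted from the state $g$ are the
reduced words of the elements of $T(g)$. Indeed, by induction on the length, a word with
first letter $s$ is accepted from $g$ if and only if $\al_s\notin N(g)$ and the remaining
letters form a reduced word of an element of $T(\pi(sg))=T(sg)$. This means that the word is
reduced and represents an element of $T(g)$. In particular, $\cA_\Gamma$ recognizes the
reduced words, and by (2) different states accept different sets of words. As $\Gamma$ is
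closed under suffixes, every state $g$ is reached from $e$ by reading a reduced word of
$g^{-1}$. Minimality now follows from the Myhill--Nerode theorem.
\end{proof}

The definition of $\widetilde S$ involves an iteration of joins and suffixes. The theorem
replaces it by a test on each individual element.

\begin{cor}\label{cor:triples}
Let $w\in W$, let $J=\{s\in S\,|\,\ell(ws)<\ell(w)\}$, and write $w=uw_J$. The following are
equivalent.
\begin{enumerate}
\item The element $w$ belongs to $\widetilde S$.
\item For every $s\in J$ the join $u^{-1}\vee s$ exists.
\item For every $s\in J$ there exists $x\in W$ with $u^{-1}\le x$ and $\al_s\in x\Pi$.
\end{enumerate}
\end{cor}
\begin{proof}
One has $\ell(w)=\ell(u)+\ell(w_J)$, and $-w_J$ permutes the roots $\al_s$ with $s\in J$.
Hence $\Des(w)=\{u\al_s\,|\,s\in J\}$, and each $(u,s)$ with $s\in J$ is an edge below $w$.
Now combine Theorem \ref{thm:main}(1), Lemma \ref{lem:known}(1), Corollary \ref{cor:edge},
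and Proposition \ref{prop:normal}.
\end{proof}

\begin{cor}
\begin{enumerate}
\item The projection $\pi_{\widetilde S}$ preserves all joins that exist, and its fibres are
the sets of elements $w$ with a fixed value of $T(w)$.
\item For $I\subseteq S$, the smallest Garside shadow of the parabolic subgroup $W_I$ is
$\widetilde S\cap W_I$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Write $\pi=\pi_{\widetilde S}$. The statement on fibres follows from Lemma
\ref{lem:known}(3) and Theorem \ref{thm:main}(2). Theorem \ref{thm:dyer} implies that
$T(w\vee w')=T(w)\cap T(w')$. Hence the gates $\pi(w\vee w')$ and $\pi(w)\vee\pi(w')$ have
the same image under $T$, and so they are equal.

(2) By Theorem \ref{thm:dyer}, a join in $W$ of two elements of $W_I$ lies in $W_I$. For
$w\in W_I$, condition (2) of Corollary \ref{cor:triples} therefore has the same meaning in
$W_I$ as in $W$.
\end{proof}

\subsection{Calculations}
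The condition $\al_s\in x\Pi$ says that the chamber of $x$ borders the wall of $s$, on the
same side as the fundamental chamber. To apply Corollary \ref{cor:triples}, one thus follows
each simple wall and records the prefixes of the chambers along it.

\begin{eg}\label{eg:C2}
Let $W$ be of type $\widetilde C_2$, with $S=\{a,b,c\}$, $ac=ca$, and $ab$ and $bc$ of order
$4$. The elements $x$ with $\al_s\in x\Pi$ are the alternating products of
\[
  c\text{ and }bab\ \text{ for }s=a,\qquad
  aba\text{ and }cbc\ \text{ for }s=b,\qquad
  a\text{ and }bcb\ \text{ for }s=c.
\]
These products are reduced, and their reduced words differ only by the relation $ac=ca$. Their
prefixes can therefore be read off directly. Table \ref{tab:C2} lists, for each $J$, the
elements $u^{-1}$ such that $uw_J$ has right descent set $J$ and satisfies Corollary
\ref{cor:triples}(3). We obtain $|\widetilde S|=24$, in agreement with the computation in
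\cite{HNW16}.
\end{eg}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|r|}
\hline
$J$ & $u^{-1}$ & number\\
\hline
$\emptyset$ & $e$ & $1$\\
$\{a\}$ & $e,\ b,\ ba$ & $3$\\
$\{b\}$ & $e,\ a,\ ab,\ abc,\ c,\ cb,\ cba$ & $7$\\
$\{c\}$ & $e,\ b,\ bc$ & $3$\\
$\{a,b\}$ & $e,\ c,\ cb,\ cba$ & $4$\\
$\{a,c\}$ & $e,\ b$ & $2$\\
$\{b,c\}$ & $e,\ a,\ ab,\ abc$ & $4$\\
\hline
\end{tabular}
\caption{The elements $uw_J$ of $\widetilde S$ in type $\widetilde C_2$}
\label{tab:C2}
\end{table}

\begin{rema}
Gates are not closed under prefixes. In Example \ref{eg:C2} the element $w=cabab$ is a gate,
but its prefix $cab$ is not, because $ac$ and $b$ have no common upper bound. Thus the edge
$(ca,b)$ lies below a gate and violates the conditions of Proposition \ref{prop:normal}. Its
label lies strictly between $c\al_a$ and $cabab$'s inversion $c\al_b$, so it is not extreme in
$N(w)$. This is why the proof of Proposition \ref{prop:ultra} proceeds along the faces of the
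inversion cone and not along a reduced word.
\end{rema}

\end{document}
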